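\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nset}{\mathbb{N}_0}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\plac}{\mathsf{plac}}
\newcommand{\bic}{\mathsf{bic}}
\newcommand{\UT}[1]{UT_{#1}(\mathbb{T})}
\newcommand{\V}{\mathbf{V}}
\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\CheckId}{\textnormal{\textsc{Check-Id}}}
\newcommand{\VarMemb}{\textnormal{\textsc{Var-Memb}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Finite membership in the plactic and bicyclic varieties]{Undecidability of finite membership in the varieties of the plactic and bicyclic monoids}
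\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that no algorithm decides whether a given finite monoid satisfies all the identities of the bicyclic monoid. The same is true for the plactic monoid of rank $n$ and for the monoid of $n\times n$ upper triangular tropical matrices, for each $n\geq 2$, and for every variety lying between the varieties of these monoids. We deduce that their identities have no basis consisting of finitely many inductively defined families, and that there is no computable bound on the length of the identities needed to exclude a finite monoid. We also prove that checking a single identity in any one of these monoids is $\mathbf{P}$-complete.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

There are three basic things that one may want to do with the identities of a semigroup $S$ (see \cite{KS95,Vol01}). One may want to axiomatize them, preferably by a finite basis. One may want to test a given identity, which is the identity checking problem. Finally, one may want to test whether a given finite semigroup satisfies all of them, which is the finite membership problem for the variety generated by $S$. The third task is a weak form of the first: it is accomplished by a finite basis, and also by any infinite basis regular enough to be verified in a finite semigroup. Finite membership is decidable when $S$ is finite \cite{Kal52}, although it can be $\mathbf{NP}$-hard \cite{JM06,Jac25}. Outside semigroup theory, Je\v{z}ek \cite{Jez98} constructed a variety with decidable equational theory and undecidable finite membership problem, and Hirsch and Hodkinson \cite{HH01} proved undecidability for the variety of representable relation algebras. We are not aware of an earlier result of this kind for any of the classical infinite semigroups.

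The identities of the bicyclic monoid $\bic$ have been studied since Adjan \cite{Adj66} found the first one. Shneerson \cite{Shn89} proved that they have no finite basis, and Pastijn \cite{Pas06} characterized them by means of convex polyhedra. Daviaud, Johnson and Kambites \cite{DJK18} showed that they are also the identities of $\UT{2}$, where $\UT{n}$ is the monoid of $n\times n$ upper triangular tropical matrices, and that identities of each $\UT{n}$ can be checked in polynomial time; see also \cite{JT19}. The plactic monoid $\plac_n$ of rank $n$, the monoid of Young tableaux over $n$ letters \cite{LS81}, belongs to the same circle of ideas. Johnson and Kambites \cite{JK21} represented it faithfully by triangular tropical matrices, so that it satisfies non-trivial identities, and Aird \cite{Air23} showed that different ranks give different varieties. The monoids $\UT{2}$ and $\UT{3}$ are known to have no finite basis \cite{CHLS16,HZL21}, while larger sizes are left open in the recent account \cite{HLV26}.

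Several relatives of the plactic monoid are understood completely. Cain, Malheiro and Ribeiro \cite{CMR20,CMR21} characterized the identities of the hypoplactic, sylvester and Baxter monoids by elementary combinatorial conditions, and gave finite bases for them. All three tasks are therefore easy for these monoids. It is natural to look for comparable descriptions for the plactic monoid itself, allowing the basis to be infinite, provided that it can be written down.

This paper shows that there are no such descriptions, in any rank greater than $1$. Our main result, Theorem~\ref{theorem:main}, is that \emph{the finite membership problem is undecidable for every variety which contains $\bic$ and is contained in the variety generated by some $\UT{d}$}. It applies to $\bic$, and to $\plac_n$ and $\UT{n}$ for all $n\geq 2$. Thus the finite members of these varieties cannot be described by any condition that can be tested, even though each individual identity can be tested in polynomial time. In particular, no finite collection of inductively defined families of identities is a basis (Corollary~\ref{corollary:bases}). We also show that identity checking in these monoids is $\mathbf{P}$-complete (Theorem~\ref{theorem:pcomplete}). This rules out a counting criterion like the one for the sylvester monoid, unless every problem in $\mathbf{P}$ can be solved in logarithmic space.

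The proof is a reduction from Hilbert's tenth problem. Its starting point is the polyhedral criterion of \cite{Pas06,DJK18}, by which rearranging a factor of a word gives an identity of $\bic$ when certain linear programmes are feasible. A cycle in a finite automaton supplies these programmes with an unknown integer coefficient, and several programmes sharing their coefficients can express multiplication. From an equation we build a regular language which is closed under the identities of $\bic$ if the equation has no solution, and is not closed under those of $\UT{d}$ if it has one. To obtain identities of $\UT{d}$, we nest words inside one another and move the non-loop edges of an optimal path from one factor to another. These two ideas come from earlier constructions of tropical identities \cite{Izh14,Okn15,CKKMO17}.

\section{Preliminaries and notation}
\label{section:preliminaries}

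This section fixes notation and states the known results that we use. For background on varieties, see \cite{BS81}; for automata and syntactic monoids, see \cite{Pin86}.

\subsection{Varieties, identities and decision problems}
\label{subsection:varieties}

We write $\nset$ for the set of non-negative integers. The \textit{content} of a word $w$ over a finite alphabet $A$ is the vector $c(w)\in\zset^A$ which counts the occurrences of each letter. An identity $u\approx v$ is \textit{balanced} if $c(u)=c(v)$. Identities and varieties are taken in the signature of semigroups, and $\V_S$ is the variety generated by $S$.

The problem $\CheckId(S)$ asks whether a given identity holds in $S$. For a variety $\V$, the \textit{finite membership problem} $\VarMemb(\V)$ asks whether a finite monoid, given by its multiplication table, belongs to $\V$. Undecidability for finite monoids implies undecidability for finite semigroups.

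A language $L\subseteq A^*$ is \textit{closed under the identities of $S$} if $v\in L$ whenever $u\in L$ and $u\approx v$ is an identity of $S$ over $A$. The syntactic monoid $M(L)$ of a regular language $L$ is finite, and can be computed from an automaton for $L$.

\begin{lemma}
\label{lemma:syntactic}
Let $S$ be a monoid whose identities are all balanced. Then $M(L)\in\V_S$ if and only if $L$ is closed under the identities of $S$.
\end{lemma}

\begin{proof}
If $M(L)\in\V_S$, then the two sides of an identity of $S$ over $A$ have the same image in $M(L)$, so both or neither belong to $L$. Conversely, suppose that $L$ is closed. Take an identity of $S$, and let $u'$ and $v'$ be obtained from its sides by substituting words of $A^*$ for the variables. For all $p,p'\in A^*$, the words $pu'p'$ and $pv'p'$ are either both empty or form an identity of $S$. Hence $u'$ and $v'$ have the same image in $M(L)$.
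\end{proof}

A \textit{Diophantine equation} is a polynomial equation with integer coefficients, to be solved in $\nset$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat70,Dav73}, the set of equations with no solution is $\Pi^0_1$-complete, and hence undecidable.

\subsection{Tropical matrices and the bicyclic monoid}
\label{subsection:tropical}

The tropical semiring $\mathbb{T}$ is $\rset\cup\{-\infty\}$, with maximum as addition and sum as multiplication. The monoid $\UT{d}$ consists of the $d\times d$ matrices over $\mathbb{T}$ whose entries below the diagonal are $-\infty$. It satisfies the same identities as its subsemigroup of matrices whose other entries are all finite \cite[Corollary~2.3]{DJK18}.

Let $\psi$ be an evaluation of letters in $\UT{d}$. A \textit{path} on a word $w=x_1\cdots x_n$ is a sequence $1\leq i_0\leq\dots\leq i_n\leq d$, and its \textit{value} is $\sum_l\psi(x_l)_{i_{l-1},i_l}$. The entry $\psi(w)_{i,j}$ is the greatest value of a path from $i$ to $j$. The path \textit{jumps} at position $l$ if $i_{l-1}<i_l$. Notice that a path has at most $d-1$ jumps.

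The bicyclic monoid is $\bic=\langle a,b\mid ab=1\rangle$. For a word $w$ and a letter $x$, put
\[
\Gamma_x(w)=\{\,c(p) : px\text{ is a prefix of }w\,\}.
\]

\begin{theorem}[{\cite[Theorems~3.3 and~4.1]{DJK18}; compare \cite{Pas06}}]
\label{theorem:polytopes}
The monoids $\bic$ and $\UT{2}$ satisfy the same identities. These are the balanced identities $u\approx v$ such that $\conv\Gamma_x(u)=\conv\Gamma_x(v)$ for every letter $x$.
\end{theorem}

In \cite{DJK18}, the condition is stated as the equality of two tropical polynomial functions, which are the support functions of these polytopes. Since the vertices of the common polytope lie in both generating sets, we have the following:

\begin{corollary}
\label{corollary:combination}
If $\bic$ satisfies $u\approx v$ and $px$ is a prefix of $v$, then $c(p)$ is a convex combination of points of $\Gamma_x(u)\cap\Gamma_x(v)$.
\end{corollary}

\begin{example}
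Adjan's identity is $xyyx\,xy\,xyyx\approx xyyx\,yx\,xyyx$. The sets $\Gamma_x$ of its two sides share the points $(0,0)$, $(1,2)$, $(3,3)$ and $(4,5)$. The remaining points are $(2,2)$ and $(2,3)$, respectively, and each lies on a segment between two shared points.
\end{example}

\subsection{The plactic monoid}
\label{subsection:plactic}

The monoid $\plac_n$ is generated by $1,\dots,n$, subject to $cab=acb$ for $a\leq b<c$ and $bca=bac$ for $a<b\leq c$. Reading a tableau by rows shows that each of its elements is a product of $n$ factors of the form $1^{k_1}\cdots n^{k_n}$, with $k_i\in\nset$.

\begin{theorem}[{\cite[Section~2]{JK21}}]
\label{theorem:representation}
There is a semigroup embedding $\rho$ of $\plac_n$ into $\UT{2^n}$. The positions of the entries $-\infty$ are the same throughout its image. For any other position $(i,j)$ and any generator $a$, either $\rho(a^k)_{i,j}=0$ for all $k\in\nset$, or $\rho(a^k)_{i,j}=k$ for all $k\in\nset$.
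\end{theorem}

The last assertion is the case $w=a^k$ of \cite[Lemma~2.2]{JK21}. Imposing the relation $21=1_{\plac_2}$, where $1_{\plac_2}$ is the identity element, turns $\plac_2$ into $\bic$. Therefore
\begin{equation}
\label{equation:interval}
\V_{\bic}\subseteq\V_{\plac_n}\subseteq\V_{\UT{2^n}}\qquad(n\geq2).
\end{equation}

The following upper bound is proved for $\bic$ and $\UT{n}$ in \cite{DJK18}, and is noted for $\plac_n$ in \cite{CMR21}. We include the argument for $\plac_n$, which follows the method of \cite{DJK18}.

\begin{proposition}
\label{proposition:upper}
For each fixed $n$, identity checking in $\bic$, $\UT{n}$ and $\plac_n$ is in $\mathbf{P}$.
\end{proposition}

\begin{proof}
Given $u\approx v$, replace each variable by a product of $n^2$ powers of generators as above, with indeterminate exponents, and apply $\rho$. Each finite entry of either side is a maximum of integer linear forms in the exponents, one for each path. There are polynomially many paths, since each has fewer than $2^n$ jumps, and the coefficients are bounded by $|u|+|v|$. The identity fails exactly when, for some entry, one form on one side exceeds all forms on the other side at a non-negative integer point. By homogeneity, this means that a system of linear inequalities has a rational solution, which can be tested in polynomial time \cite{Kha79}.
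\end{proof}

\section{Encodings}
\label{section:encodings}

In this section, we encode a Diophantine equation $E$, first by a family of convex hulls and then by a regular language. We fix $d\geq2$ and put $R=3d$. All constructions are effective.

\subsection{From an equation to convex hulls}
\label{subsection:hulls}

We begin by splitting $E$ into $R$ linear conditions on vectors that may be rescaled. If $E$ has a solution, then any $R-1$ of the conditions can be met with one scaling. Conversely, $E$ has a solution as soon as each condition can be met with a scaling of its own.

\begin{lemma}
\label{lemma:links}
From $E$ one can compute $k,N\geq1$ and linear maps $F_e\colon(\rset^{2k+1})^N\to W_e$, for $1\leq e\leq R$, given by integer matrices, where each $W_e$ is a non-zero real coordinate space, such that the following hold for $\Xi=\{1\}\times\nset^{2k}$.
\begin{enumerate}[(i)]
\item If $E$ has a solution, then there is $\xi\in\Xi$ such that, for each $e$, there are $\nu_1,\dots,\nu_N\in[1,2]$ with $F_{e'}(\nu_1\xi,\dots,\nu_N\xi)=0$ for all $e'\neq e$.
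\item Let $\xi_1,\dots,\xi_N\in\Xi$. If for each $e$ there are $\nu_1,\dots,\nu_N>0$ with $F_e(\nu_1\xi_1,\dots,\nu_N\xi_N)=0$, then $E$ has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Move terms so that both sides of $E$ have non-negative coefficients, introduce unknowns for their subterms, and eliminate products using $(a+b)^2=a^2+b^2+2ab$. This gives an integer matrix $Q$ such that $E$ has a solution if and only if $Q\xi=0$ for some $\xi=(1,x_1,y_1,\dots,x_k,y_k)\in\Xi$ with $y_i=x_i^2$ for all $i$.

For $w=(h,x_1,y_1,\dots,x_k,y_k)\in\rset^{2k+1}$ and $1\leq i\leq k$, put
\[
\Phi_i(w)=(x_i+2h,\;y_i+3x_i+2h),\qquad\Psi_i(w)=(x_i+h,\;y_i+2x_i+h).
\]
When $h=1$, the determinant of these two vectors is $y_i-x_i^2$. If $w\in\Xi$ and $y_i=x_i^2$, then $\Phi_i(w)=\kappa_i\Psi_i(w)$, where $\kappa_i=(x_i+2)/(x_i+1)\in[1,2]$.

Let $N=(R-1)(k+1)$, and name the $N$ arguments $w_{l,i}$, for $1\leq l<R$ and $0\leq i\leq k$. Choose $F_e$ so that its vanishing expresses the following equations:
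\begin{align*}
e=1&:\quad Qw_{1,0}=0\ \text{ and }\ w_{1,i}=w_{1,0}&&(1\leq i\leq k);\\
1<e<R&:\quad w_{e,i}=w_{e-1,i}&&(0\leq i\leq k);\\
e=R&:\quad\Phi_i(w_{R-1,0})=\Psi_i(w_{R-1,i})&&(1\leq i\leq k).
\end{align*}

For (i), take $\xi$ corresponding to a solution, and set $\kappa_0=1$. Given $e$, put $\nu_{l,i}=1$ for $l<e$ and $\nu_{l,i}=\kappa_i$ for $l\geq e$. All the equations hold, except possibly those numbered $e$.

For (ii), notice that proportional elements of $\Xi$ are equal. Thus the conditions with $e<R$ show that $\xi_1,\dots,\xi_N$ are all equal to one vector $\xi$, and that $Q\xi=0$. The last condition shows that $\Phi_i(\xi)$ and $\Psi_i(\xi)$ are proportional, so $y_i=x_i^2$ for all $i$.
\end{proof}

A \textit{system} is a list of triples $(a_j,B_j,t_j)$, for $1\leq j\leq m$, where $a_j\in\zset^D$, where $B_j$ is a finite subset of $\zset^D$, and where $t_j\in\{0,\dots,R\}$ is the \textit{type} of the triple. We require that the first coordinate of $a_j$ is $-1$ if $t_j=0$ and is $d$ otherwise, and that every vector in $B_j$ has first coordinate $0$. A \textit{realization} of the system is a list of vectors
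\begin{equation}
\label{equation:realization}
g_j=a_j+\sum_{i\leq j}\sum_{b\in B_i}n_{i,b}\,b\qquad(1\leq j\leq m),
\end{equation}
where $n_{i,b}\in\nset$.

\begin{proposition}
\label{proposition:system}
From $E$ one can compute a system with the following properties.
\begin{enumerate}[(i)]
\item If $E$ has a solution, then some realization satisfies $0\in\conv\{g_j:t_j\in\{0,e\}\}$ for every $e\in\{1,\dots,R\}$.
\item If $E$ has no solution, then every realization satisfies $0\notin\conv\{g_j:t_j\neq e\}$ for some $e\in\{1,\dots,R\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lemma:links}, let $W=W_1\oplus\dots\oplus W_R$ and $F=(F_1,\dots,F_R)$. Write $F(w_1,\dots,w_N)=\sum_iG_iw_i$. We work in $\rset\oplus\rset\oplus W$.

The list begins with the triples $((d,0,\pm\delta),\emptyset,e)$, for each $e\geq1$, each standard basis vector $\delta$ of $W_e$, and each sign. These are followed by triples of type $0$, numbered $l=0,\dots,N$. Let $\varepsilon_0,\dots,\varepsilon_{2k}$ be the standard basis of $\zset^{2k+1}$. The triple numbered $l$ has the vector
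\[
\Bigl(-1,\;-1,\;\sum_{i=1}^l2^iG_i\varepsilon_0\Bigr).
\]
Its set is empty for $l=0$. For $l\geq1$, its set consists of the vectors $(0,0,2^lG_l\varepsilon_h)$, for $1\leq h\leq2k$, together with $(0,1,0)$ when $l=N$.

The realizations are therefore given by the choices of $\xi_1,\dots,\xi_N\in\Xi$ and $H\in\nset$. The vectors of non-zero type are constant. The vector of type $0$ numbered $l$ is $(-1,-1,\sum_{i\leq l}2^iG_i\xi_i)$, with $H$ added to its second coordinate when $l=N$.

Consider a non-negative combination of all these vectors. Let $\mu_i$ be the sum of the coefficients of the vectors of type $0$ numbered $i,\dots,N$. Any sequence $\mu_0\geq\dots\geq\mu_N\geq0$ can occur. Let $\tau$ be the sum of the other coefficients, and let $\zeta\in W$ be the contribution of the corresponding vectors to the component in $W$. The combination vanishes if and only if
\begin{equation}
\label{equation:balance}
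d\tau=\mu_0,\qquad H\mu_N=\mu_0,\qquad F(2\mu_1\xi_1,\dots,2^N\mu_N\xi_N)+\zeta=0.
\end{equation}

Suppose that a convex combination vanishes and uses no vector of type $e$. The first equation gives $\mu_0>0$, and the second then gives $\mu_N>0$, so that all $\mu_i$ are positive. The third gives $F_e(2\mu_1\xi_1,\dots,2^N\mu_N\xi_N)=0$. If this happens for every $e\geq1$, then $E$ has a solution, by Lemma~\ref{lemma:links}(ii). This proves (ii).

For (i), let all $\xi_i$ equal the vector $\xi$ of Lemma~\ref{lemma:links}(i), and let $H\geq2^N$. Given $e$, take the numbers $\nu_i$ from that lemma, and set
\[
\mu_0=1,\qquad\mu_i=\frac{2^{N-i}\nu_i}{H\nu_N}\quad(1\leq i\leq N).
\]
This sequence is weakly decreasing, because $\nu_i\in[1,2]$, and $H\mu_N=1$. Moreover,
\[
F(2\mu_1\xi,\dots,2^N\mu_N\xi)=\frac{2^N}{H\nu_N}F(\nu_1\xi,\dots,\nu_N\xi)\in W_e.
\]
Choose $H$ so large that this vector has $\ell_1$-norm at most $1/d$, for each of the $R$ values of $e$. It can then be cancelled by vectors of type $e$ with total coefficient exactly $\tau=1/d$, any surplus being shared equally between $(d,0,\delta)$ and $(d,0,-\delta)$. Thus \eqref{equation:balance} holds, and we rescale to obtain a convex combination.
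\end{proof}

\subsection{From convex hulls to a regular language}
\label{subsection:language}

Fix the system given by Proposition~\ref{proposition:system}. Let $Y$ consist of the standard basis vectors of $\zset^D$ and their negatives.

We construct a directed graph $G$. Its vertices are a \textit{root} $o$, \textit{ports} $\pi_1,\dots,\pi_m$, and \textit{data vertices}. Each data vertex $\omega$ has a \textit{weight} $\wt(\omega)\in Y$, and the other vertices have weight $0$. Start with a directed path from $o$ to $\pi_m$ which meets the ports in order, has a data vertex immediately before each port, and has total weight $a_j$ up to $\pi_j$. For each $j$ and each $b\in B_j$, attach a directed cycle of total weight $b$ at the data vertex before $\pi_j$. At each port, attach a directed cycle of total weight $0$. Apart from its point of attachment, each cycle consists of one or more new data vertices. All this is possible because every integer vector is a non-empty sum of elements of $Y$. Notice that $G$ has no loops, and that no edge enters $o$.

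A \textit{route} is a walk from $o$ to $\pi_m$. If it traverses the cycle for $b\in B_i$ exactly $n_{i,b}$ times, then its weight up to any visit to $\pi_j$ is the vector $g_j$ of \eqref{equation:realization}. Thus each route determines a realization. Every realization arises in this way, with any prescribed positive number of visits to each port.

The automaton runs $d$ copies of $G$, which we call \textit{levels}. Let $K=R^d$, and let $f_1,\dots,f_K$ be all the maps $\{1,\dots,d\}\to\{1,\dots,R\}$. The alphabet consists of:
\begin{itemize}
\item the \textit{base letters} $z_1,\dots,z_K$;
\item the separators $\#_0,\dots,\#_{d-1}$;
\item for $1\leq s\leq d$, the \textit{letters of level $s$}, namely a letter $\lt{\omega,\omega'}_s$ for each edge $\omega\to\omega'$ and a letter $\lt{y}_s$ for each $y\in Y$.
\end{itemize}
Let $\wt_s$ be the homomorphism from words to $\zset^D$ which maps each $\lt{y}_s$ to $y$ and all other letters to $0$.

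Put $[o]=0$, and let the symbols $[\omega]$, for $\omega\neq o$, be a basis of a real vector space. The vectors $\pm[\omega]$ are called \textit{locations}. The \textit{port locations} are $\pm[\pi_j]$, which have type $t_j$, and $0$, which has type $0$. A state of the automaton consists of a set $I\subseteq\{1,\dots,K\}$ and, for each level $s$, a location $\sigma_s$ and a \textit{phase} $\varphi_s\in\{0,1\}$. Level $s$ is \textit{open} if $\sigma_s$ is a port location and $\varphi_s=0$.

In the initial state, $I=\emptyset$ and $(\sigma_s,\varphi_s)=(-[\pi_m],0)$ for all $s$. A state is accepting if $I=\emptyset$. The transitions are as follows. A letter cannot be read if its requirements fail, and it changes only the components mentioned.
\begin{enumerate}[(T1)]
\item The letter $\lt{\omega,\omega'}_s$ requires $I=\emptyset$, $\varphi_s=1$ and $\sigma_s\in\{[\omega],-[\omega']\}$. It adds $[\omega']-[\omega]$ to $\sigma_s$ and sets $\varphi_s=0$.
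\item The letter $\lt{y}_s$ requires $I=\emptyset$, $\varphi_s=0$, and either $\sigma_s=[\omega]$ with $\wt(\omega)=y$, or $\sigma_s=-[\omega]$ with $\wt(\omega)=-y$. It sets $\varphi_s=1$.
\item The letter $\#_0$ requires that $I=\{1,\dots,K\}$ and that level $1$ is open. It sets $I=\emptyset$ and $\varphi_1=1$. For $s\geq1$, the letter $\#_s$ requires that $I=\emptyset$, that $(\sigma_s,\varphi_s)=([\pi_m],1)$, and that level $s+1$ is open. It sets $(\sigma_s,\varphi_s)=(-[\pi_m],0)$ and $\varphi_{s+1}=1$.
\item The letter $z_i$ requires that $i\notin I$ and that all levels are open. It adds $i$ to $I$. We call this step \textit{ascending} if beforehand $I=\{1,\dots,i-1\}$, \textit{descending} if $I=\{i+1,\dots,K\}$, and \textit{mixed} otherwise. There are two further restrictions:
\begin{itemize}
\item an ascending step requires that, for every $s$, the type of $\sigma_s$ is not $f_i(s)$;
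\item a mixed step requires that some $\sigma_s$ has non-zero type.
\end{itemize}
\end{enumerate}
A step of kind (T4) is \textit{central} if $\sigma_1=\dots=\sigma_d=0$. Let $L^+$ be the language accepted by this automaton, and let $L$ be the language accepted when central ascending steps are also forbidden.

Call a word $w$ \textit{readable} if it can be read from the initial state of the automaton for $L^+$. Write $q(w)$ for the state reached and $\sigma_s(w)$ for its locations. We record three consequences of the definition.

First, identify $I$ with its characteristic vector. Each letter then translates the state by a fixed vector, so \emph{$q(w)$ is an affine function of $c(w)$}.

Second, in an accepted word the base letters occur in \textit{blocks}, each a permutation of $z_1,\dots,z_K$ followed by $\#_0$. No location changes during a block. No non-empty proper initial segment of $\{1,\dots,K\}$ is a final segment, so a block without mixed steps is $z_1\cdots z_K$ or $z_K\cdots z_1$. The latter has no ascending steps.

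Third, the occurrences of $\#_s$ divide a readable word into \textit{rounds} of level $s$, and level $d$ has a single round. Two prefixes \textit{lie in the same round} if they contain $\#_s$ equally often. During a round, $\sigma_s$ starts at $-[\pi_m]$ and follows edges backwards, through the locations $-[\omega]$. If it reaches $0$, then it has traced a route in reverse, which we call the \textit{left route} of the round. From then on it follows edges forwards, through the locations $[\omega]$, along the \textit{right walk} of the round. In particular, $(\sigma_s,\varphi_s)=(0,0)$ holds during at most one interval of the round, and neither $\#_{s-1}$ nor any letter of level $s$ is read within this interval.

Let $\theta(0)=0$, and let $\theta(\pm[\pi_j])$ be the first coordinate of $a_j$.

\begin{lemma}
\label{lemma:weights}
Let $w$ be a readable word after which level $s$ is open.
\begin{enumerate}[(i)]
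\item The first coordinate of $\wt_s(w)$ is $\theta(\sigma_s(w))-\theta([\pi_m])$.
\item Suppose that $w$ and $w_0$ are prefixes of a readable word and lie in the same round of level $s$, and that level $s$ is open at $0$ after $w_0$. If $\sigma_s(w)$ is $-[\pi_j]$ (respectively, $[\pi_j]$), then $\wt_s(w)-\wt_s(w_0)$ is the weight of the left route (respectively, right walk) from $o$ up to the corresponding visit to $\pi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T2), passing a data vertex $\omega$ contributes $-\wt(\omega)$ to $\wt_s$ when moving backwards, and $\wt(\omega)$ when moving forwards. This gives (ii). The weight of each cycle of $G$ has first coordinate $0$. Hence, between two moments of a round at which $\sigma_s$ is a port location, the first coordinate of $\wt_s$ changes by the change in $\theta(\sigma_s)$. A complete round contributes $0$, and (i) follows.
\end{proof}

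\section{Identities and bases}
\label{section:identities}

In this section, we show that the solvability of $E$ determines whether $L$ is closed under identities. We then deduce the results on finite membership and on bases, and finish with the complexity of identity checking.

\subsection{Equations without a solution}
\label{subsection:nosolution}

The larger language $L^+$ is closed regardless of $E$:

\begin{lemma}
\label{lemma:closed}
The language $L^+$ is closed under the identities of $\bic$.
\end{lemma}

\begin{proof}
Let $u\in L^+$, and let $u\approx v$ hold in $\bic$. We show by induction that every prefix of $v$ is readable. Since $c(u)=c(v)$, it then follows that $v$ is accepted.

Suppose that $p$ is readable and that $px$ is a prefix of $v$. By Corollary~\ref{corollary:combination}, $c(p)$ is a convex combination, with positive coefficients, of vectors $c(p_l)$, where each $p_lx$ is a prefix of $u$. Thus $q(p)$ is the same combination of the states $q(p_l)$, each of which meets the requirements of $x$.

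The set $I$ and the phases have coordinates in $\{0,1\}$, so they are the same in $q(p)$ as in every $q(p_l)$. The non-zero locations are the vertices of a cross-polytope. Hence, for each $s$, either $\sigma_s(p)=\sigma_s(p_l)$ for some $l$, or $\sigma_s(p)=0$ and two of the $\sigma_s(p_l)$ are non-zero and opposite.

Apart from the restriction on mixed steps, the requirements of $x$ confine each location separately to some set. Each such set either contains $0$ or has no pair of opposite non-zero elements. For (T1), this is because $G$ has no loops. For (T2), it is because $y\neq-y$. The remaining sets are $\{[\pi_m]\}$ and sets of port locations containing $0$. Therefore $q(p)$ meets all these requirements.

It remains to consider a mixed step. All levels are then open after $p$ and after each $p_l$. The function $\theta$ equals $d$ on port locations of non-zero type, and $0$ or $-1$ on the others. As there are $d$ levels, the restriction on mixed steps is equivalent to
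\[
\theta(\sigma_1)+\dots+\theta(\sigma_d)>0.
\]
By Lemma~\ref{lemma:weights}(i), the left-hand side is an affine function of the content. It is positive for each $p_l$, and hence for $p$.
\end{proof}

A finite automaton cannot force different levels to use the same realization. The maps $f_i$ deal with this: whichever realizations are used, some base letter is obstructed at all levels at once.

\begin{proposition}
\label{proposition:soundness}
If $E$ has no solution, then $L$ is closed under the identities of $\bic$.
\end{proposition}

\begin{proof}
Let $u\in L$, and let $u\approx v$ hold in $\bic$. By Lemma~\ref{lemma:closed}, $v\in L^+$. Suppose that $v\notin L$, so that $v$ has a central ascending step. No central step is mixed, so the block containing this step is $z_1\cdots z_K$. Let $w$ be the prefix of $v$ before this block.

For each $s$, consider the round of level $s$ in which $w$ lies. Its left route determines a realization $g^s_1,\dots,g^s_m$. By Proposition~\ref{proposition:system}(ii), there is $e_s\in\{1,\dots,R\}$ with
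\begin{equation}
\label{equation:obstruction}
0\notin\conv\{g^s_j:t_j\neq e_s\}.
\end{equation}
Choose $i$ such that $f_i(s)=e_s$ for all $s$, and put $p=wz_1\cdots z_{i-1}$.

By Corollary~\ref{corollary:combination}, $c(p)$ is a convex combination, with positive coefficients, of vectors $c(p_l)\in\Gamma_{z_i}(u)$, where each $p_lz_i$ is a prefix of $v$. As in the previous proof, the set $I$ is the same after $p_l$ as after $p$, so the step $z_i$ after $p_l$ is ascending. The same step, from the same state, occurs in $u$. Since $u\in L$, it is not central. Let $s$ be the greatest level such that $\sigma_s(p_l)\neq0$ for some $l$.

We claim that $p$ and all the $p_l$ lie in the same round of level $s$. They lie in the unique round of level $d$. If they lie in the same round of a level $s'>s$, then they all end within the interval of that round where $(\sigma_{s'},\varphi_{s'})=(0,0)$. No $\#_{s'-1}$ is read in this interval, so they lie in the same round of level $s'-1$. The claim follows by downward induction.

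The combination of the locations $\sigma_s(p_l)$ is $\sigma_s(p)=0$. Therefore, for each $j$, the prefixes $p_l$ with location $[\pi_j]$ have the same total coefficient, say $\lambda_j$, as those with location $-[\pi_j]$. Some $\lambda_j$ is positive, by the choice of $s$. By the restriction on ascending steps, $\lambda_j=0$ whenever $t_j=e_s$. The prefixes with $\sigma_s(p_l)=0$ contain the same letters of level $s$ as $p$.

Let $b\in B_h$, and suppose that its cycle is traversed $n$ times by the left route and $n'$ times by the right walk. Count the letter of level $s$ which names the first edge of this cycle. Its number of occurrences in $p_l$, minus its number of occurrences in $p$, is $n'$ if $\sigma_s(p_l)=[\pi_j]$ with $j\geq h$, is $-n$ if $\sigma_s(p_l)=-[\pi_j]$ with $j\geq h$, and is $0$ otherwise. Taking the convex combination gives
\[
(n'-n)\sum_{j\geq h}\lambda_j=0.
\]
Thus, whenever $\lambda_j>0$, the left route and the right walk traverse equally often each cycle belonging to $B_1,\dots,B_j$. By Lemma~\ref{lemma:weights}(ii), we obtain $\wt_s(p_l)-\wt_s(p)=g^s_j$ whenever $\sigma_s(p_l)=\pm[\pi_j]$. Taking the convex combination once more gives $2\sum_j\lambda_jg^s_j=0$, which contradicts \eqref{equation:obstruction}.
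\end{proof}

\subsection{Equations with a solution}
\label{subsection:solution}

We first give a sufficient condition for an identity to hold in $\UT{d}$. Let $\gamma$ be a word and $J$ a set of its positions. A word $\gamma'$ \textit{agrees with $\gamma$ on $J$} if $c(\gamma')=c(\gamma)$ and, at each position in $J$, the two words have the same letter, preceded by prefixes of the same content.

A pair of words $(U,V)$ \textit{surrounds} $\gamma$ if the following holds for every set $J$ of at most $d-1$ positions of $\gamma$: the vector $c(U)$ is a convex combination of vectors $c(p)$ for which
\[
U\gamma V=p\gamma'p',
\]
where the displayed factor $\gamma'$ lies within $U$ or within $V$ and agrees with $\gamma$ on $J$.

\begin{lemma}
\label{lemma:sliding}
Let $\alpha_0$ and $\beta_0$ be non-empty words with the same content. For $1\leq s\leq d$, let
\begin{equation}
\label{equation:nest}
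\alpha_s=U_s\alpha_{s-1}V_s,\qquad\beta_s=U_s\beta_{s-1}V_s,
\end{equation}
where $(U_s,V_s)$ surrounds both $\alpha_{s-1}$ and $\beta_{s-1}$. Then $\UT{d}$ satisfies $\alpha_d\approx\beta_d$.
\end{lemma}

\begin{proof}
Fix an evaluation $\psi$ whose entries on and above the diagonal are finite. By symmetry, it suffices to show that, for each path on
\[
\alpha_d=U_d\cdots U_1\,\alpha_0\,V_1\cdots V_d,
\]
there is a path on $\beta_d$ with the same endpoints and at least the same value.

The path has at most $d-1$ jumps, so for some $s$ it has none in the displayed factors $U_s$ and $V_s$. Say that it stays at $i$ along $U_s$ and at $j$ along $V_s$. Let $\gamma=\alpha_{s-1}$ be the factor between them, let $J$ be the set of positions of $\gamma$ at which the path jumps, and let $\chi$ be the value of the path on $\gamma$. If $\gamma'$ agrees with $\gamma$ on $J$, then the same sequence of indices has value $\chi$ on $\gamma'$. Indeed, the jumps occur at the same letters, and the factors along which the index is constant have the same contents.

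Take a factorization $\alpha_s=p\gamma'p'$ as in the definition of surrounding. Since $\gamma'$ lies within $U_s$ or $V_s$, and $c(\alpha_{s-1})=c(\beta_{s-1})$, there is a corresponding factorization of $\beta_s$ with factors of the same contents and the same middle factor $\gamma'$. Consider the path on $\beta_s$ which stays at $i$ before $\gamma'$, crosses $\gamma'$ as above, and then stays at $j$. Its value is
\[
\Delta_i\cdot c(p)+\chi+\Delta_j\cdot\bigl(c(U_sV_s)-c(p)\bigr),
\]
where $\Delta_i$ is the vector of the entries $\psi(x)_{i,i}$, as $x$ runs over the letters. This is an affine function of $c(p)$. At $c(U_s)$, it equals the value of the original path on $\alpha_s$. Hence at least one of the factorizations gives a value which is no smaller. Keeping the original path outside $\alpha_s$ gives the required path on $\beta_d$.
\end{proof}

To apply this lemma within $L$, we need copies of a word which agree with it on $J$ but have few ascending steps. Let $\gamma$ be a word whose base letters occur in blocks. Notice that whether a step is ascending or mixed depends only on its block. The \textit{thinning} $\gamma^J$ is obtained by sorting into decreasing order of index each maximal factor of $\gamma$ which consists of base letters at positions outside $J$.

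\begin{lemma}
\label{lemma:thinning}
The word $\gamma^J$ agrees with $\gamma$ on $J$ and has at most $3|J|$ ascending steps. Each of these is also an ascending step of $\gamma$, with the same letter at the same position.
\end{lemma}

\begin{proof}
Agreement is clear. In a decreasing factor of length at least $2$, each letter is preceded by a larger letter or followed by a smaller one, so no step is ascending. An ascending step of $\gamma^J$ is therefore at a position in $J$, or in a sorted factor of length $1$. In the latter case, its position is adjacent to one in $J$, because $K\geq2$. In both cases, the letter and the content of the preceding prefix are as in $\gamma$.
\end{proof}

\begin{proposition}
\label{proposition:completeness}
If $E$ has a solution, then $L$ is not closed under the identities of $\UT{d}$.
\end{proposition}

\begin{proof}
Fix a realization $g_1,\dots,g_m$ as in Proposition~\ref{proposition:system}(i). Put
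\[
\alpha_0=z_K\cdots z_1\#_0,\qquad\beta_0=z_1\cdots z_K\#_0.
\]
Suppose that $\alpha_{s-1}$ and $\beta_{s-1}$ have been defined. Let $C_{s,0}=\{\alpha_{s-1},\beta_{s-1}\}$. For $1\leq e\leq R$, let $C_{s,e}$ be the set of those thinnings $\gamma^J$, with $\gamma\in C_{s,0}$ and $|J|\leq d-1$, which have no ascending step $z_i$ with $f_i(s)=e$. These sets are non-empty, as we may take $J=\emptyset$. Since $3(d-1)<R$, Lemma~\ref{lemma:thinning} shows that each thinning with $|J|\leq d-1$ belongs to $C_{s,e}$ for some $e\geq1$.

Choose a route $o=\omega_0,\omega_1,\dots,\omega_n=\pi_m$ which determines our realization and visits each $\pi_j$ exactly $|C_{s,t_j}|$ times. Assign the words of $C_{s,t_j}$ bijectively to these visits. If $\omega_l$ is a port, let both $\ell_l$ and $r_l$ be the word assigned to that visit. If it is a data vertex of weight $y$, let $\ell_l=\lt{-y}_s$ and $r_l=\lt{y}_s$. With $h_l=\lt{\omega_{l-1},\omega_l}_s$, put
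\[
U_s=\ell_nh_n\cdots\ell_1h_1,\qquad V_s=h_1r_1\cdots h_nr_n\#_s,
\]
where $\#_d$ stands for the empty word. Define $\alpha_s$ and $\beta_s$ by \eqref{equation:nest}.

We first show that $(U_s,V_s)$ surrounds each $\gamma\in C_{s,0}$. Let $\iota_s$ be the linear map on $\rset^D$ with $\iota_s(y)=c(\lt{y}_s)-c(\lt{-y}_s)$ for $y\in Y$. Suppose that $\omega_l=\pi_j$. Then $c(\ell_l)=c(\gamma)$, so the contents of the prefixes of $U_s\gamma V_s$ before $\ell_l$ and before $r_l$ have midpoint
\begin{equation}
\label{equation:midpoint}
c(U_s)+\frac12\sum_{l'<l}\bigl(c(r_{l'})-c(\ell_{l'})\bigr)=c(U_s)+\frac12\iota_s(g_j).
\end{equation}
Given $J$, choose $e\geq1$ with $\gamma^J\in C_{s,e}$. The word $\gamma$ is assigned to a visit to each port of type $0$, and $\gamma^J$ is assigned to a visit to each port of type $e$. Both agree with $\gamma$ on $J$. Since $0\in\conv\{g_j:t_j\in\{0,e\}\}$, equation \eqref{equation:midpoint} gives the required convex combination. By Lemma~\ref{lemma:sliding}, $\UT{d}$ satisfies $\alpha_d\approx\beta_d$.

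We now show that $\alpha_d,\beta_d\in L^+$. Disregard at first the restrictions on ascending and mixed steps. Consider a state in which $I=\emptyset$, the levels up to $s$ have their initial values, and the higher levels are open. By induction on $s$, the words $\alpha_s$ and $\beta_s$ can be read from this state, and their only net effect is that, if $s<d$, their last letter sets $\varphi_{s+1}=1$. Indeed, level $s$ traces the chosen route backwards and then forwards. It is open at $\pm[\pi_j]$ while a word assigned to $\pi_j$ is being read, and at $0$ while the middle factor is being read. Thinnings behave in the same way, and with the same locations at each position, because they only rearrange blocks.

A second induction shows that the following hold in $\alpha_s$ and $\beta_s$:
\begin{itemize}
\item at each mixed step, one of $\sigma_1,\dots,\sigma_s$ has non-zero type;
\item at each ascending step $z_i$, the type of $\sigma_{s'}$ is not $f_i(s')$, for all $s'\leq s$.
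\end{itemize}
The words $\alpha_0$ and $\beta_0$ have no mixed steps, so this is true for $s=0$. For $s\geq1$, the middle factor and the words assigned to ports of type $0$ lie in $C_{s,0}$, and are read with $\sigma_s$ of type $0$. The inductive hypothesis suffices for these. A word assigned to a port of type $e\geq1$ is read with $\sigma_s$ of type $e$, so its mixed steps are permitted. Its ascending steps meet the condition for $s'=s$ by the definition of $C_{s,e}$, and for $s'<s$ by Lemma~\ref{lemma:thinning} and the inductive hypothesis.

Thus both words belong to $L^+$. Their only central steps are those in the middle factors $\alpha_0$ and $\beta_0$. Hence $\alpha_d\in L$ and $\beta_d\notin L$.
\end{proof}

\subsection{The finite membership problem and the non-existence of bases}
\label{subsection:membership}

We can now prove the main result.

\begin{theorem}
\label{theorem:main}
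Let $d\geq2$. There is an algorithm which, given a Diophantine equation $E$, constructs a finite aperiodic monoid $M$ such that:
\begin{enumerate}[(i)]
\item if $E$ has no solution, then $M\in\V_{\bic}$;
\item if $E$ has a solution, then $M\notin\V_{\UT{d}}$.
\end{enumerate}
Consequently, $\VarMemb(\V)$ is undecidable for every variety $\V$ with
\[
\V_{\bic}\subseteq\V\subseteq\V_{\UT{d}}.
\]
\end{theorem}

\begin{proof}
Take $M=M(L)$. Statements (i) and (ii) follow from Lemma~\ref{lemma:syntactic} and Propositions~\ref{proposition:soundness} and~\ref{proposition:completeness}. Each word acts on the finite set of states as a partial translation, and such a map is idempotent or nilpotent. Thus the transition monoid, and with it $M$, is aperiodic. Finally, for $\V$ as in the statement, $M\in\V$ if and only if $E$ has no solution.
\end{proof}

\begin{corollary}
\label{corollary:examples}
Let $S$ be $\bic$, $\plac_n$ or $\UT{n}$, where $n\geq2$. Then $\VarMemb(\V_S)$ is $\Pi^0_1$-complete. In particular, it is undecidable whether $S$ and $S\times M$ satisfy the same identities, for a given finite monoid $M$.
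\end{corollary}

\begin{proof}
Hardness follows from Theorems~\ref{theorem:main} and~\ref{theorem:polytopes}, together with \eqref{equation:interval}. By Proposition~\ref{proposition:upper}, non-membership is witnessed by an identity which can be checked to hold in $S$ and to fail in $M$. The last statement holds because $\V_{S\times M}=\V_S$ exactly when $M\in\V_S$.
\end{proof}

The conclusion also applies to the free monogenic inverse monoid, which has the same identities as $\bic$ (see \cite[Section~7]{DJK18}). The next corollary says that the equational complexity of these varieties, in the sense of \cite{MSW08}, exceeds every computable bound.

\begin{corollary}
\label{corollary:length}
Let $S$ be as in Corollary~\ref{corollary:examples}. There is no computable function $F$ such that every finite monoid $M\notin\V_S$ fails an identity of $S$ of length at most $F(|M|)$.
\end{corollary}

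\begin{proof}
Otherwise, we could decide membership by checking, in $S$ and in $M$, the finitely many identities of at most that length, up to renaming of variables.
\end{proof}

Infinite bases are usually displayed by patterns such as
\begin{equation}
\label{equation:pattern}
x\,y_1\cdots y_n\,x\,y_n\cdots y_1\approx x\,y_n\cdots y_1\,x\,y_1\cdots y_n\qquad(n\geq1).
\end{equation}
We make this notion precise. Fix placeholders $X_1,\dots,X_k$. An \textit{inductive family} is specified by finitely many initial $k$-tuples of words, finitely many rules, and finitely many templates. A \textit{rule} is a $k$-tuple of words in the placeholders and in further variables. To apply it to a tuple $(w_1,\dots,w_k)$, rename its further variables so that they do not occur in that tuple, and substitute $w_i$ for $X_i$. A \textit{template} is an identity in the placeholders. The family consists of the identities obtained by substituting, into the templates, the tuples that can be reached from the initial ones by applying rules.

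\begin{example}
A single identity is an inductive family with no rules. The family \eqref{equation:pattern} has initial tuple $(x,y,y)$, rule $(X_1,X_2y,yX_3)$ and template $X_1X_2X_1X_3\approx X_1X_3X_1X_2$. The rule $(X_1yX_1)$ generates the Zimin words from $(x)$. Rules without further variables give families defined by iterating substitutions.
\end{example}

\begin{corollary}
\label{corollary:bases}
Let $\V$ be as in Theorem~\ref{theorem:main}. No union of finitely many inductive families is a basis for $\V$, or even defines the finite monoids of $\V$ among all finite monoids. Nor does any first-order sentence define them.
\end{corollary}

\begin{proof}
A first-order sentence can be tested in a finite monoid $M$, so it suffices to show that an inductive family can also be tested. Let $T\subseteq M^k$ be the set of values taken by the reachable tuples under all evaluations. The variables introduced by a rule are new, so they can be evaluated independently of the earlier ones. Hence $T$ is the least set which contains all values of the initial tuples and is closed under the rules, with arbitrary values for their further variables. This set is computable. The family holds in $M$ exactly when both sides of each template agree on $T$.
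\end{proof}

\subsection{The complexity of identity checking}
\label{subsection:checking}

The criterion for an identity to hold in the sylvester or Baxter monoid \cite[Section~4.1]{CMR21} only compares numbers of occurrences of variables, and so can be tested in logarithmic space. We now use Lemma~\ref{lemma:sliding} to show that, for the plactic monoid, the use of linear programming in Proposition~\ref{proposition:upper} reflects the true complexity of the problem. The first step of the proof is a version of the classical reduction showing that linear programming is $\mathbf{P}$-hard \cite{DLR79}.

\begin{theorem}
\label{theorem:pcomplete}
If $\V_{\bic}\subseteq\V_S\subseteq\V_{\UT{d}}$ for some $d\geq2$, then $\CheckId(S)$ is $\mathbf{P}$-hard under logarithmic-space reductions. In particular, identity checking is $\mathbf{P}$-complete for $\bic$, and for $\plac_n$ and $\UT{n}$ for each $n\geq2$.
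\end{theorem}

\begin{proof}
We reduce from the monotone circuit value problem, which is $\mathbf{P}$-complete \cite{Gol77}. Number the gates so that each comes after its inputs, and give each gate $a$ a standard basis vector $\varepsilon_a$. Form a list $g_1,\dots,g_m$ containing:
\begin{itemize}
\item $\varepsilon_a$, for each true input gate $a$;
\item $\varepsilon_a-\varepsilon_b-\varepsilon_{b'}$, for each gate $a=b\wedge b'$;
\item $\varepsilon_a-\varepsilon_b$ and $\varepsilon_a-\varepsilon_{b'}$, for each gate $a=b\vee b'$;
\item $-\varepsilon_{\mathrm{out}}$, for the output gate.
\end{itemize}
We claim that $0\in\conv\{g_1,\dots,g_m\}$ if and only if the output is true. If a gate $a$ is true, then by induction $\varepsilon_a$ is a non-negative combination of vectors of the first three kinds, which proves one implication. Conversely, take a vanishing convex combination. Call $a$ \textit{used} if some vector with positive $a$-coordinate has a positive coefficient. Any gate subtracted by a vector with positive coefficient must be used, so by induction all used gates are true. Some gate is used, and the positive contribution to the last used gate can only be cancelled by $-\varepsilon_{\mathrm{out}}$. Hence the output is true.

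Put $\alpha_0=z_1z_2$ and $\beta_0=z_2z_1$. For each $s$, use letters $\lt{\pm\varepsilon_a}_s$, with $\wt_s$ and $\iota_s$ defined as before. Let $r_j$ be a shortest word in these letters with $\wt_s(r_j)=g_j-g_{j-1}$, where $g_0=0$. Let $\ell_j$ be obtained from $r_j$ by changing all signs. Define $\alpha_s$ and $\beta_s$ by \eqref{equation:nest}, with
\[
U_s=(\beta_{s-1}\alpha_{s-1}\ell_m)\cdots(\beta_{s-1}\alpha_{s-1}\ell_1),\qquad V_s=(r_1\alpha_{s-1}\beta_{s-1})\cdots(r_m\alpha_{s-1}\beta_{s-1}).
\]
Since $d$ is fixed, the identity $\alpha_d\approx\beta_d$ can be computed in logarithmic space.

As in \eqref{equation:midpoint}, the prefixes before the two copies of $\alpha_{s-1}$ in the factors numbered $j$ have contents with midpoint $c(U_s)+\frac12\iota_s(g_j)$. The same holds for $\beta_{s-1}$. If the output is true, then $(U_s,V_s)$ therefore surrounds both words, and $\alpha_d\approx\beta_d$ holds in $\UT{d}$ by Lemma~\ref{lemma:sliding}. Hence it holds in $S$.

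Conversely, suppose that $\alpha_d\approx\beta_d$ holds in $S$, and hence in $\bic$. Let $p=U_d\cdots U_1$. Then $c(p)$ belongs to $\Gamma_{z_1}(\alpha_d)$ but not to $\Gamma_{z_1}(\beta_d)$. By Corollary~\ref{corollary:combination}, it is a convex combination, with positive coefficients, of vectors $c(p_l)$, where $p_lz_1$ is a prefix of $\alpha_d$ and $p_l\neq p$. Each of these occurrences of $z_1$ lies in one of the displayed factors $U_s$ or $V_s$ of $U_d\cdots U_1\alpha_0V_1\cdots V_d$. Take the greatest $s$ that occurs. Then $\wt_s(p_l)-\wt_s(p)$ is one of the $g_j$ for an occurrence in $U_s$ or $V_s$, and is $0$ for the other occurrences. Thus $0\in\conv\{g_1,\dots,g_m\}$, and the output is true.

The last assertion of the theorem follows from Proposition~\ref{proposition:upper}.
\end{proof}

Triangularity enters the proof of Theorem~\ref{theorem:main} through the bound on the number of jumps of a path. There is no such bound for the monoid of all $d\times d$ tropical matrices, and we leave open the finite membership problem for the variety that it generates.

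\end{document}
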